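\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kin}{k_{\rm in}}
\newcommand{\kout}{k_{\rm out}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Embeddedness, Voronoi Patterns and Coarsening for Arrested Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar flow by curvature, growth and nonlocal repulsion that McCalla and von Brecht introduced to model competing bacterial colonies. For repulsion of short range $\alpha$ we prove a Grayson theorem throughout the parameter window in which fronts arrest. Every smooth configuration stays smooth and embedded up to time $\alpha^{-1/7}$, except that whole curves may shrink to round points. We then determine the pattern that forms. Colonies of size $R$, with $R$ large but at most a small power of $1/\alpha$, fill their Voronoi cells in a time of order $R$ and stop at an explicit distance from each other. On times of order $R^2$ the arrested fronts converge, along subsequences, to a Brakke flow of networks whose grains start from the Voronoi partition.
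\end{abstract}
\maketitle

\section{Introduction}

We consider a finite collection $\Gamma(t)=\partial E(t)$ of closed planar curves that move with outward normal velocity
\begin{equation}\label{eq:flow}
V=-\kappa+F,\qquad F(x)=c-\int_{\Gamma}K_\alpha(|x-y|)\,\rd s_y,\qquad K_\alpha(r)=\alpha^{-1}K(r/\alpha).
\end{equation}
The components of $E(t)$ represent colonies, the constant $c$ is their growth rate, and the integral is a repulsion of range $\alpha$. We assume that $K\geq0$ is non-increasing and that $K(|x|)$ is a Schwartz function on $\R^2$. The Gaussian is the standard example. Set
$$
\Phi(d):=\int_{\R}K\big(\sqrt{s^2+d^2}\big)\,\rd s,\qquad \beta:=\Phi(0),\qquad a:=c-\beta .
$$
A single straight front advances with speed $a$, while two parallel fronts facing each other at distance $\alpha d$ advance with speed $a-\Phi(d)$. In the \emph{arrest window}
\begin{equation}\label{eq:window}
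\beta<c<2\beta
\end{equation}
there is a unique $d_*>0$ with $\Phi(d_*)=a$, and $\Phi'(d_*)<0$. Straight fronts therefore grow until they are $\alpha d_*$ apart and then stop.

McCalla and von Brecht \cite{MvB} proposed this model for sibling colonies of \emph{Paenibacillus dendritiformis}, which halt before they touch and divide a dish into cells \cite{Beer}. It has recently been fitted to experiments in \cite{Murri}. Its analysis began with the work of von Brecht, McCalla and Kim \cite{vBMK}, who proved local well-posedness for a wide class of kernels and derived evolution formulae for the distortion of a curve. They observed that growth can close an exterior gap, and that repulsion can pinch an interior neck. In the window \eqref{eq:window} they controlled the distortion under assumptions on the evolving solution: only exterior chords realize the distortion, the length increases, and $\alpha$ is small compared with a bending scale of the curve. This leaves open whether solutions live long enough to form the observed patterns, and what those patterns are.

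For pure curve shortening the theorem of Gage, Hamilton and Grayson \cite{GH,Grayson} settles the question of lifespan. There are proofs of it by isoperimetric and chord-arc comparison, due to Hamilton \cite{Hamilton}, Huisken \cite{Huisken} and Andrews and Bryan \cite{AB}. Dittberner \cite{Dittberner} extended the chord-arc comparison to spatially constant forcing, under a sharp restriction on the turning of the initial curve. The flow \eqref{eq:flow} is of a different kind. Its forcing changes by an amount of order one over a distance $\alpha$, it has no comparison principle, and its fronts are meant to come within $O(\alpha)$ of each other.

We answer both questions for short-range repulsion, with hypotheses on the initial data alone and no restriction on their shape.
\begin{enumerate}[\rm i)]
\item \emph{Embeddedness} (theorem \ref{thm:main}). Up to time $\alpha^{-1/7}$ no fronts collide, no neck pinches, and the only singularities are curves that shrink to round points. Apart from its endpoints, the window \eqref{eq:window} is exactly the range of $c$ for which this holds.
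\item \emph{Pattern} (theorem \ref{thm:voronoi}). If colonies of size $R\to\infty$ start at distances of order $R$, and $\alpha R^7\to0$, then each one grows at speed $a$ into its Voronoi cell. The gaps left between them have width $(d_*+o(1))\alpha$ along most of their length.
\item \emph{Coarsening} (theorem \ref{thm:brakke}). If $\alpha R^{14}\to0$, then on times of order $R^2$ the fronts converge along a subsequence to twice an integral Brakke flow. The colonies converge to a moving partition that starts from the Voronoi cells. So arrested fronts obey, in its weak form, the curvature law of grain growth.
\end{enumerate}
We do not reach infinite time for fixed $\alpha$, we treat only a common kernel and growth rate, and we do not show that the Brakke flow is unique or has unit density. The exponents are not optimized.

The proofs rest on three observations. First, inner and outer chords obey separate chord-arc inequalities, and only the sign of $F$ at the ends of the extremal chord matters over long times. Second, a cancellation between facing fronts makes the length grow at most linearly. The curves are then flat at scale $\alpha$ at most times, and the gaps relax so quickly that $F$ is almost non-negative. In other words, repulsion can stop a front but cannot push it back, and this protects the necks. Third, at such times the repulsion is close to the gradient of an interaction energy.

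Our two-point computation follows the method of \cite{Huisken,AB}, and one-sided estimates of isoperimetric type appear in \cite{Hamilton,AB2}. The distinction between interior and exterior chords for this model comes from \cite{vBMK}, as does the idea of bounding the repulsion from below by two arcs. The final passage to the limit follows Ilmanen \cite{Ilmanen}, and the limit object is modelled on the flows of Kim and Tonegawa \cite{KT}. See \cite{LT} for a recent derivation of multiphase Brakke flow from an Allen--Cahn system.

Section \ref{sec:prelim} fixes notation and introduces the two distortions, and section \ref{sec:dist} computes their evolution. Section \ref{sec:nonlocal} contains the estimates on the nonlocal force. Sections \ref{sec:embed}, \ref{sec:pattern} and \ref{sec:coarse} prove the three theorems, and the appendix proves two technical lemmas.

\section{Preliminary Material}\label{sec:prelim}

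Throughout, $E$ is a bounded open set whose boundary $\Gamma$ consists of at most $m$ disjoint smooth Jordan curves $\Gamma_j$, of lengths $L_j$. Colonies may have holes. We write $E^c=\R^2\setminus E$, let $\nu$ be the outward normal, and take $\kappa>0$ on the boundary of a disc. Thus $\int_\Gamma\kappa\leq2\pi m$. Integrals over curves are with respect to arclength, and
$$
L:=\sum_jL_j,\qquad W:=\int_\Gamma\kappa^2
$$
denote the length and the bending energy. We assume \eqref{eq:window} unless we say otherwise. Constants $C$, and those implicit in $O(\cdot)$, depend only on $K,c,m$, and $\alpha$ is always small in terms of these data.

By \cite[\S5]{vBMK}, every smooth initial datum has a unique classical solution of \eqref{eq:flow} for a short time. The solution is smooth because $F$ is the restriction of a smooth function on the plane. In the normal parametrization we have $\partial_t\,\rd s=\kappa V\,\rd s$. So if $|F|\leq M$ then
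\begin{equation}\label{eq:Lj}
L_j'\leq-\frac12\int_{\Gamma_j}\kappa^2+\frac{M^2L_j}2\leq-\frac{2\pi^2}{L_j}+\frac{M^2L_j}2 .
\end{equation}

\subsection*{Inner and Outer Distortion}
For distinct $x,y$ on the same curve, let $\ell\leq\ell'$ be the lengths of the two arcs that join them. For points on different curves put $\ell=\ell'=\infty$. Define
$$
q(x,y):=\frac1{|x-y|}-\frac1\ell-\frac1{\ell'},\qquad \Pi_k(x,y):=\Big(\frac1\ell+\frac1{\ell'}+k\Big)^{-1}\quad(k>0),
$$
so that $q\leq k$ if and only if $|x-y|\geq\Pi_k$. The function $q$ is smooth off the diagonal, and tends to $-1/L_j<0$ at the diagonal of $\Gamma_j$. We call $(x,y)$ an \emph{inner chord} if $[x,y]\subset\overline E$, and an \emph{outer chord} if $[x,y]\subset E^c$. The two distortions are
$$
\kin:=\max\Big\{1,\ \sup_{\rm inner}q\Big\},\qquad \kout:=\max\Big\{1,\ \sup_{\rm outer}q\Big\}.
$$
A bound on $\kin$ excludes thin necks and a bound on $\kout$ excludes thin gaps. In particular, distinct colonies lie at least $1/\kout$ apart.

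\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}[\rm i)]
\item If $x,y,z\in\Gamma$ are distinct then $\Pi_k(x,y)<\Pi_k(x,z)+\Pi_k(z,y)$.
\item If $q$ attains a positive maximum at $(x,y)$, over the inner chords, the outer chords or all pairs, then the open segment from $x$ to $y$ misses $\Gamma$.
\item If $\kin,\kout\leq k$ then $q\leq k$ for all pairs, and each disc of radius $1/(4k)$ contains length at most $4/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
On one curve we have $\Pi_k=\xi/(1+k\xi)$ with $\xi=\ell(L_j-\ell)/L_j$. This is an increasing, strictly concave function of $\ell\in[0,L_j/2]$ that vanishes at zero, so i) holds there. If the three points are not on one curve, then a term on the right of i) equals $1/k\geq\Pi_k(x,y)$.

For ii), let $k$ be the maximum. A point $z\in\Gamma$ on the open segment would give $|x-y|\geq\Pi_k(x,z)+\Pi_k(z,y)>\Pi_k(x,y)$, which is false. Hence a positive maximum over all pairs occurs at a chord, and $q\leq k$ in iii). Two points of the disc then satisfy $2/\ell\geq|x-y|^{-1}-k\geq k$, which gives the length bound.
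\end{proof}

The distortions control the lifespan of a solution. We prove the next lemma in the appendix.

\begin{lemma}\label{lem:cont}
Suppose a solution of \eqref{eq:flow} is smooth and embedded on a bounded interval $[t_0,T)$, and that $\kin$ and $\kout$ are bounded there. As $t\uparrow T$, each curve either converges smoothly to a closed curve or shrinks to a round point. The surviving curves are embedded and disjoint, and they satisfy $\kin(T)\leq\liminf_{t\uparrow T}\kin(t)$ and $\kout(T)\leq\liminf_{t\uparrow T}\kout(t)$.
\end{lemma}

At such a time we discard the points and restart the flow from the surviving curves, if there are any. This is the meaning of ``solution'' from now on. Integrals of continuous functions over $\Gamma$ and $E$ are continuous across these times.

\section{Dynamics of the Distortions}\label{sec:dist}

In this section $F$ is an arbitrary bounded forcing. We need an elementary inequality, which is also proved in the appendix.

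\begin{lemma}\label{lem:alg}
If $u\geq v\geq0$, $u+v\leq1$, and $\theta\in[0,\pi/2]$ satisfies $\cos\theta=u^2-v^2$, then
$$
2(u^3+v^3-\cos^2\theta)\leq\tfrac{15}{16}\big(u^3\theta^2+v^3(\pi-\theta)^2\big).
$$
\end{lemma}

\begin{proposition}\label{prop:dist}
Let a smooth embedded family $\Gamma(t)$ move with velocity $-\kappa+F$, where $|F|\leq M$ and $M\geq1$. Let $(k,\tilde F)$ be either $(\kin,F)$ or $(\kout,-F)$. Then $k$ is locally Lipschitz in time. Moreover, there is a universal $C_0>1$ such that, for almost every $t$ with $k\geq C_0M$, a chord $(x,y)$ that realizes $k$ satisfies one of the following.
\begin{enumerate}[\rm i)]
\item $k'\leq-k^3/128$.
\item $|x-y|\leq1/k$, $\ell\geq2|x-y|$, and for some $b\in[\frac12,4]$,
$$
k'\leq C_0M^3-\frac1{16\ell^3}-bk^2\big(\tilde F(x)+\tilde F(y)\big).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Exchanging $E$ with its exterior reverses the signs of $\nu,\kappa,F$. We will not use that $E$ is bounded, so it suffices to treat inner chords.

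We first remove the constraint on the pair. Let $k(t)$ denote the supremum of $q$ over inner chords. These form a closed set in space-time, so $\max\{k,0\}$ is upper semi-continuous. Suppose $k(t_0)>0$ and let $(x,y)$ be a maximizer. By lemma \ref{lem:basic} its open segment lies in $E(t_0)$. For $(x',y',t)$ near $(x,y,t_0)$, the segment $[x',y']$ therefore consists of an inner chord and at most two short end pieces, on which $q<0$. Lemma \ref{lem:basic} i) then gives $q(x',y',t)\leq\max\{k(t),0\}$. Since $q(x',y',t)>0$, we get $q(x',y',t)\leq k(t)$.

It follows that for $t$ near $t_0$ we have $k(t)=\max_{\mathcal N}q(\cdot,t)$, where $\mathcal N$ is a fixed compact neighborhood of the set of maximizers at $t_0$. So $\kin$ is locally Lipschitz, and each maximizer is an unconstrained local maximum of $q$. At a time of differentiability, $k'=\partial_tq$ at the maximizer.

Now put $d=|x-y|$, $\ee=(y-x)/d$, $u=d/\ell$ and $v=d/\ell'$, so that $u+v+kd=1$. Let $T_x,T_y$ be the unit tangents that point out of the shorter arc. If the points lie on different curves, the chord is normal to both and we take $T_x=T_y$. The first derivative test gives
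\begin{equation}\label{eq:angle}
\ee\cdot T_y=-\ee\cdot T_x=u^2-v^2=:\cos\theta,\qquad 0<\theta\leq\pi/2 .
\end{equation}
As the chord lies in $E$, we have $\ee\cdot\nu_y=-\ee\cdot\nu_x=\sin\theta$. Consequently $T_x$ and $T_y$ have the same component normal to $\ee$.

Move $x$ and $y$ along $\Gamma$ at unit speed in the directions $T_x,T_y$. Then $\ell$ and $\ell'$ change at rates $2$ and $-2$, while $d$ has first derivative $2\cos\theta$ and second derivative $-(\kappa_x+\kappa_y)\sin\theta$. The second derivative test gives
\begin{equation}\label{eq:second}
\frac{(\kappa_x+\kappa_y)\sin\theta}{d^2}\leq\frac{8(u^3+v^3-\cos^2\theta)}{d^3}.
\end{equation}

Suppose the points lie on one curve. If the chord is inside this Jordan curve, then by Gauss--Bonnet the integrals of $\kappa$ over the two arcs are $2\theta$ and $2\pi-2\theta$. If it is outside, then one of these identities holds and the integrals sum to $-2\pi$, so the other has modulus at least $2\pi$. In either case the integrals of $\kappa^2$ are at least $4\theta^2/\ell$ and $4(\pi-\theta)^2/\ell'$. Since $\kappa V\leq-\frac{31}{32}\kappa^2+8M^2$, we obtain
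$$
\partial_t\ell\leq-\frac{31\theta^2}{8\ell}+8M^2\ell,\qquad \partial_t\ell'\leq-\frac{31(\pi-\theta)^2}{8\ell'}+8M^2\ell' .
$$
In all cases $\partial_td=(V_x+V_y)\sin\theta$. Combining these facts with \eqref{eq:second} and lemma \ref{lem:alg} yields
\begin{equation}\label{eq:master}
k'\leq-\frac{\theta^2}{8\ell^3}+\frac{16M^2}{\ell}-\frac{(F_x+F_y)\sin\theta}{d^2}.
\end{equation}
Note also that $\theta^2\geq2(1-\cos\theta)\geq2(1-u)\geq2kd$.

If $kd\leq\frac12$ then $d\leq\ell\leq4d$ and $\theta/d\geq2k$. So for $k\geq C_0M$,
$$
k'\leq\frac1d\Big(-\frac{(\theta/d)^2}{512}+16M^2+2M\frac\theta d\Big)\leq-\frac{(\theta/d)^2}{1024\,d}\leq-\frac{k^3}{128}.
$$
If $\frac12<kd\leq1$ then $\theta\geq1$ and $u<\frac12$. Since $16M^2/\ell\leq1/(16\ell^3)+C_0M^3$, inequality \eqref{eq:master} gives ii) with $b=\sin\theta/(kd)^2$.
\end{proof}

\section{Nonlocal Forcings}\label{sec:nonlocal}

We now estimate the force in \eqref{eq:flow} at a fixed time. Since $c<2\beta$, we may fix $A>0$ and $0<\delta<d_*$ with
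\begin{equation}\label{eq:eps0}
\veps_0:=\int_{-A}^{A}\big(K(|s|)+K(\delta+|s|)\big)\,\rd s-c>0 .
\end{equation}
In this section we assume that
\begin{equation}\label{eq:boot}
\kin\leq\alpha^{-1/2},\qquad \kout\leq\frac{2}{\delta\alpha}.
\end{equation}
We measure errors using the quantities
$$
N:=\alpha^{-1/100},\qquad\rho:=N\alpha,\qquad\omega:=\big(\rho(1+W)\big)^{1/3},\qquad
\eta:=N^3\omega=\alpha^{3/10}(1+W)^{1/3},
$$
together with the gap deficit $D:=(\alpha\kout-1/d_*)_+$.

By lemma \ref{lem:basic} iii), a disc of radius $\alpha$ contains length at most $C\alpha$. So for each Schwartz function $Z$ and each $x\in\R^2$,
\begin{equation}\label{eq:density}
\frac1\alpha\int_\Gamma\Big|Z\Big(\frac{x-y}\alpha\Big)\Big|\,\rd s_y\leq C_Z,\qquad
\frac1\alpha\int_{\Gamma\setminus B_{\rho/2}(x)}\Big|Z\Big(\frac{x-y}\alpha\Big)\Big|\,\rd s_y\leq C_Z\,\alpha .
\end{equation}
In particular $|F|\leq M$ for some $M=M(K,c)\geq1$. For $x\in\Gamma$ define the \emph{gap}
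$$
g(x):=\inf\{s>0:x+s\nu(x)\in\Gamma\}\in(0,\infty].
$$

\begin{lemma}\label{lem:sheets}
Assume \eqref{eq:boot} and $\eta\leq1$. Fix $x\in\Gamma$, and choose coordinates with $x=0$ and $\nu(x)=(0,1)$. Then $\Gamma\cap B_\rho$ lies in at most two arcs of $\Gamma$, which are graphs over $[-\rho,\rho]$ with slope $O(\omega)$. The first passes through $x$. The second is present only when $g(x)\leq2\rho$. It passes through $(0,g(x))$, its normal is $-\nu(x)+O(\omega)$, and
\begin{equation}\label{eq:gaplow}
\alpha/g(x)\leq\alpha\kout+8\omega\leq3/\delta .
\end{equation}
\end{lemma}

\begin{proof}
Here $\omega\leq N^{-3}$. Put $l=\rho/\omega$. By Cauchy--Schwarz the tangent turns by at most $\sqrt j\,\omega$ along an arc of length $jl$. So every curve is longer than $10l$. The arc of half-length $2l$ about $x$ is a graph that spans $[-3l/2,3l/2]$ and has height at most $4\rho$.

Let $z\in\Gamma$ with $|z|\leq2\rho$. Suppose the tangent at $z$ made an angle above $20\omega$ with the horizontal. Then the arc of half-length $l$ about $z$ would reach both heights $\pm8\rho$, and so it would cross the first graph transversally. This is impossible. Hence that arc contains a graph over $[-l/2,l/2]$ of slope $O(\omega)$, and any two such graphs are equal or disjoint. Points of $\overline B_{2\rho}$ on different graphs have $\ell\geq l/4$.

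Consider two consecutive points where $\Gamma$ crosses $\{0\}\times[-2\rho,2\rho]$. They form a chord with $q\geq1/(4\rho)-8/l>\kin$, so it is an outer chord. But such chords are alternately inner and outer, and $E$ lies just below $x$. So there is at most one crossing besides $x$, it is at height $g(x)$, and $E$ lies above it. This chord gives $1/g(x)\leq\kout+8/l$, which implies \eqref{eq:gaplow}. Finally, every graph that meets $B_\rho$ crosses the vertical segment.
\end{proof}

Next we build a potential for the repulsion between facing fronts. Choose an even Schwartz function $\Psi$ on $\R$ with $\Psi'=-\Phi/2$ on $[\delta/3,\infty)$. Let $G$ be the radial Schwartz function on $\R^2$ with $\widehat G(\xi)=\widehat\Psi(|\xi|)$, so that $\int_\R G(s,d)\,\rd s=\Psi(d)$. Put
$$
G_\alpha:=G(\cdot/\alpha),\qquad h(x):=\int_\Gamma G_\alpha(x-y)\,\rd s_y .
$$
By \eqref{eq:density} we have $|h|\leq C\alpha$ and $|\nabla h|\leq C$.

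\begin{proposition}\label{prop:force}
Under \eqref{eq:boot} the following estimates hold on $\Gamma$.
\begin{enumerate}[\rm i)]
\item $F=a-\Phi(g/\alpha)+O(\eta)$, and $-C(D+\eta)\leq F\leq a+C\eta$.
\item $(a-F)\nu=2\nabla h+O(\eta)$.
\item $\int_\Gamma(a-F)\kappa\geq-C\eta\sqrt{LW}$.
\end{enumerate}
\end{proposition}

\begin{proof}
All three claims follow from $|F|\leq M$ when $\eta>1$, so assume $\eta\leq1$. In lemma \ref{lem:sheets} each graph lies within $C\omega\rho$ of a horizontal line. Replacing the graphs by these lines and using \eqref{eq:density} for the tails gives
\begin{equation}\label{eq:lines}
\frac1\alpha\int_\Gamma Z\Big(\frac{x-y}\alpha\Big)\,\rd s_y=\int_\R Z(s,0)\,\rd s+\int_\R Z(s,-g/\alpha)\,\rd s+O(N^2\omega+\alpha),
\end{equation}
with a constant that depends on $Z$. If $g>2\rho$ the second integral is itself $O(\alpha)$. The error is $O(\eta)$.

The choice $Z=K(|\cdot|)$ gives the formula in i) and the upper bound. If $g/\alpha<d_*$ then \eqref{eq:gaplow} gives $d_*-g/\alpha\leq d_*^2(D+8\omega)$, and the lower bound follows. The choice $Z=\nabla G$ gives $\nabla h=-\Psi'(g/\alpha)\nu+O(\eta)$. Since $g/\alpha\geq\delta/3$, this proves ii).

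For iii), let $\tilde K(r)=K_\alpha(r)\zeta(r/\rho)$, where $\zeta$ is smooth and non-increasing, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Define
$$
P(x,y):=\tilde K(|x-y|)\,\mathbf 1_{\{\nu_x\cdot\nu_y<0\}},\qquad p(x):=\int_\Gamma P(x,y)\,\rd s_y .
$$
By lemma \ref{lem:sheets}, $P$ is smooth and symmetric on $\Gamma\times\Gamma$, and $p(x)$ sees only the second graph. As in \eqref{eq:lines} we get $p=a-F+O(\eta)$. So it suffices to show that $\int_\Gamma p\kappa\geq0$.

Identify $\R^2$ with $\mathbb C$ and orient $\Gamma$ by the tangent $\tau=i\nu$. Near the support of $P$ write $\tau_y=-e^{-i\psi}\tau_x$ with $\psi=O(\omega)$, and set $\bar\nu=e^{-i\psi/2}\nu_x$. The derivative $Y=\partial_{s_x}-\partial_{s_y}$ satisfies
$$
Y\psi=\kappa_x+\kappa_y,\qquad Y|x-y|=\frac{(x-y)\cdot(\tau_x+\tau_y)}{|x-y|}=2\sin(\psi/2)\,\frac{(y-x)\cdot\bar\nu}{|x-y|}.
$$
On the support of $P$ we have $(y-x)\cdot\bar\nu\geq g(x)-C\omega\rho>0$, because $g\geq\delta\alpha/3$ and $\omega\rho\leq\alpha N^{-2}$. Integration by parts on $\Gamma\times\Gamma$ now gives
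$$
2\int_\Gamma p\kappa=\iint P\,Y\psi=-\iint_{\{\nu_x\cdot\nu_y<0\}}\tilde K'(|x-y|)\;2\psi\sin(\psi/2)\,\frac{(y-x)\cdot\bar\nu}{|x-y|}\geq0,
$$
since $\tilde K'\leq0$.
\end{proof}

We collect the errors in the single quantity
$$
\cR:=(\eta+D)L+\eta\sqrt{LW}+\alpha W .
$$
For a $C^1$ vector field $X$, the oddness of $\nabla G$ and \eqref{eq:density} give
$$
2\int_\Gamma X\cdot\nabla h=\iint\big(X(x)-X(y)\big)\cdot\nabla G_\alpha(x-y)=O\big(\alpha L\|\nabla X\|_\infty\big).
$$
Proposition \ref{prop:force} therefore implies
\begin{equation}\label{eq:weak}
\int_\Gamma F_-\leq C\cR,\qquad \Big|\int_\Gamma(a-F)\,X\cdot\nu\Big|\leq C\cR\,\|X\|_{C^1},
\end{equation}
where $F_-=\max\{-F,0\}$. The second estimate says that the repulsions on two facing fronts cancel.

\section{Long-Time Existence and Embeddedness}\label{sec:embed}

We can now prove the main theorem. Any fixed smooth initial configuration meets its hypothesis once $\alpha$ is small.

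\begin{theorem}[Embeddedness]\label{thm:main}
Fix $K$, $m$ and $\beta<c<2\beta$. There exist $\alpha_0,C>0$ with the following property. Let $\alpha<\alpha_0$ and $\Lambda:=\alpha^{-1/7}$, and suppose that $E(0)$ has at most $m$ boundary curves and
$$
L(0),\ \kin(0),\ \kout(0)\leq\Lambda .
$$
\begin{enumerate}[\rm i)]
\item The solution of \eqref{eq:flow} exists on $[0,\Lambda]$. It is smooth and embedded except at no more than $m$ times, at which some of its curves shrink to round points.
\item On this interval $\kin\leq C\Lambda$ and $\kout\leq C/\alpha$, and $\int_0^\Lambda(\alpha\kout-1/d_*)_+\,\rd t\leq C\alpha^{1/7}$.
\item For $t\leq\Lambda$ we have $L(t)+\frac12\int_0^tW\leq L(0)+(2\pi ma+1)t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $[0,T)$, with $T\leq\Lambda$, be the longest interval on which the solution exists and obeys both \eqref{eq:boot} and $L\leq\alpha^{-1/4}$. We improve each of these bounds. The distortions can only jump downward when a curve vanishes, so we may integrate differential inequalities for them across such times.

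\emph{Length.} By proposition \ref{prop:force} iii),
$$
L'=-W+a\int_\Gamma\kappa-\int_\Gamma(a-F)\kappa\leq-W+2\pi ma+C\eta\sqrt{LW}.
$$
Since $\eta\sqrt{LW}\leq\alpha^{3/10-1/8}(1+W)$, statement iii) holds on $[0,T)$. In particular
\begin{equation}\label{eq:etaint}
L\leq C\Lambda,\qquad\int_0^T(1+W)\leq C\Lambda,\qquad\int_0^T\eta\leq C\alpha^{3/10}\Lambda .
\end{equation}

\emph{No collisions.} Apply proposition \ref{prop:dist} to $k=\kout$ at a time when $k\geq1/(\delta\alpha)$. In every case $k'\leq C\alpha^{-2}$. We claim that $k'<0$ if all curves are longer than $2A\alpha$. This is clear in alternative i). In alternative ii) with $\ell\leq2A\alpha$, the term $-1/(16\ell^3)$ dominates the others. Otherwise the arcs of length $2A\alpha$ centered at $x$ and at $y$ are disjoint, and $|x-y|\leq\delta\alpha$. As $K$ is non-increasing, \eqref{eq:eps0} gives $F(x),F(y)\leq-\veps_0$. Thus $k'\leq C_0M^3-\veps_0k^2<0$, which proves the claim.

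By \eqref{eq:Lj}, a curve of length at most $2A\alpha$ vanishes within time $2A^2\alpha^2$. So the remaining times have measure at most $C\alpha^2$, and we conclude that
\begin{equation}\label{eq:koutbd}
\kout\leq\frac1{\delta\alpha}+C .
\end{equation}

\emph{Relaxation of the gap.} We claim that for some $c_1=c_1(K,c)>0$,
\begin{equation}\label{eq:relax}
\alpha D'\leq-c_1D+C\eta\qquad\text{almost everywhere on }\{D>0\}.
\end{equation}
Here $\alpha D'=\alpha^2k'$ and $1/d_*<\alpha k\leq2/\delta$, where $k=\kout$. Since $D\leq2/\delta$, the claim is immediate in alternative i), and also when $\eta>1$. So consider alternative ii) with $\eta\leq1$. We have $|x-y|\leq1/k<\rho$ and $\ell\geq2|x-y|$. Hence $y$ lies on the second graph in lemma \ref{lem:sheets}, and $g(x)\leq(1+C\omega)/k$. As $\Phi$ is non-increasing and $\Phi'(d_*)<0$, proposition \ref{prop:force} i) gives
$$
-F(x)\geq\Phi\Big(\frac1{\alpha k}\Big)-\Phi(d_*)-C\eta\geq\frac DC-C\eta .
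$$
The same bound holds at $y$, and \eqref{eq:relax} follows. Since $D(0)=0$, integration yields
\begin{equation}\label{eq:Dint}
\int_0^T(D+\eta)\leq C\alpha^{3/10}\Lambda\leq C\alpha^{1/7}.
\end{equation}

\emph{No necks.} Now take $k=\kin$. Propositions \ref{prop:dist} and \ref{prop:force} i) give
$$
k'\leq C_1+C_1k^2(D+\eta)\qquad\text{almost everywhere on }\{k\geq C_0M\},
$$
with $C_1=C_1(K,c,m)$. As long as $k\leq(C_1+2)\Lambda$, the integral of the last term is at most $C\alpha^{3/10}\Lambda^3=C\alpha^{1/70}\Lambda$ by \eqref{eq:Dint}. Hence $k\leq(C_1+1+C\alpha^{1/70})\Lambda$, and so the bound $k\leq(C_1+2)\Lambda$ persists on $[0,T)$.

Together with \eqref{eq:etaint} and \eqref{eq:koutbd}, this strictly improves all the bounds that define $T$. Lemma \ref{lem:cont} and local existence then force $T=\Lambda$.
\end{proof}

For later use, note that \eqref{eq:etaint} and \eqref{eq:Dint} give
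\begin{equation}\label{eq:Rint}
\int_0^\Lambda(\cR+\eta)\,\rd t\leq C\alpha^{3/10}\Lambda^2=C\alpha^{1/70}\longrightarrow0 .
\end{equation}

\begin{remark}\rm
The theorem fails when $c<\beta$ and when $c>2\beta$. Concentric circles stay concentric, by uniqueness. As $\alpha\to0$, a circle of radius near one contributes $\beta+o(1)$ to the repulsion at its own points, and at most $\beta+o(1)$ anywhere. If $c<\beta$, the width $w$ of the annulus $\{1<|x|<1+w_0\}$ therefore obeys $w'\leq4w-2(\beta-c)+o(1)$. If $c>2\beta$, the gap $w$ between the unit disc and the annulus $\{1+w_0<|x|<3\}$ obeys $w'\leq4w-2(c-2\beta)+o(1)$. For a small fixed $w_0$ and all small $\alpha$, two circles of positive radius collide in time $O(w_0)$.
\end{remark}

\section{Arrested Fronts and the Voronoi Pattern}\label{sec:pattern}

Fix a non-empty bounded open set $U$ with smooth boundary and with components $U_1,\dots,U_n$. From now on $E(0)=RU$ with $R$ large, and $E_i(t)$ is the colony that grows from $RU_i$. Constants may also depend on $U$ and on the fixed times, sets and test functions under discussion. Put
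$$
r_i:=\dist(\cdot,U_i),\qquad r:=\min_ir_i,\qquad\Omega_i:=\{r_i<r_j\text{ for all }j\neq i\}.
$$
The \emph{Voronoi cells} $\Omega_i$ cover almost all of the plane. Indeed, at almost every point of $\{r_i=r_j\}$ the two gradients would agree, and so would the two nearest points.

By a \emph{bump} we mean a smooth, compactly supported $\phi\geq0$ that is radial and non-increasing about some point.

\begin{lemma}\label{lem:GB}
Every bump satisfies $\int_\Gamma\phi\kappa\leq2\pi m\|\phi\|_\infty+2\pi\int_\Gamma|\nabla\phi|$.
\end{lemma}

\begin{proof}
Let $B$ be a disc whose boundary crosses $\Gamma$ transversally at $j$ points. The set $E\cap B$ has at most $m+j$ components, and its corners and circular arcs turn positively. So $\int_{\Gamma\cap B}\kappa\leq2\pi(m+j)$ by Gauss--Bonnet. Now integrate over the superlevel sets of $\phi$ and use the coarea formula on $\Gamma$.
\end{proof}

\begin{theorem}[Voronoi Pattern]\label{thm:voronoi}
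Assume \eqref{eq:window}, and let $R\to\infty$ with $\alpha R^7\to0$.
\begin{enumerate}[\rm i)]
\item For every $t>0$ and every $i$, we have $R^{-1}E_i(Rt)\to\Omega_i\cap\{r_i<at\}$ in $L^1(\R^2)$.
\item If $Q\subset\{r<at\}$ is compact, then $|RQ\setminus E(Rt)|\leq CR$.
\item For such $Q$, and any $t'>t$ and $\veps>0$,
$$
\frac1R\int_{Rt}^{Rt'}\cH^1\big\{x\in\Gamma(s)\cap RQ:\ |g(x)/\alpha-d_*|>\veps\big\}\,\rd s\leq C_\veps .
$$
\end{enumerate}
\end{theorem}

The fronts between the cells have length of order $R$. So iii) says that, on average in time, the gap has its equilibrium width outside a set of bounded length.

\begin{proof}
Theorem \ref{thm:main} applies since $R=o(\Lambda)$. On times of order $R$ it gives $L\leq CR$ and $\int W\,\rd s\leq CR$.

\emph{Colonies move no faster than $a$.} Fix $z$ and let $\varrho(s)=\dist(Rz,E_i(s))$. At a nearest point we have $\kappa\geq-1/\varrho$, so $\varrho'\geq-a-C\eta-1/\varrho$ almost everywhere while $\varrho>0$. While $\varrho\geq\veps R$, the last two terms have bounded integral over $[0,Rt]$. Hence for each $\veps>0$, eventually
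\begin{equation}\label{eq:upper}
R^{-1}E_i(Rt)\subset\{r_i\leq at+2\veps\}.
\end{equation}

\emph{Their union moves no slower than $a$.} Let $\phi$ be a bump supported in $U$, let $|w|\leq1$, and put $\phi_s(x)=\phi((x-asw)/R)$. The divergence theorem and \eqref{eq:weak} give
\begin{align*}
\frac{\rd}{\rd s}\int_{E^c}\phi_s&=\int_\Gamma\phi_s\,(a\,w\cdot\nu-F+\kappa)\\
&=\int_\Gamma\phi_sF\,(w\cdot\nu-1)+\int_\Gamma\phi_s\kappa+O(\cR)\leq\int_\Gamma\phi_s\kappa+C\cR .
\end{align*}
By lemma \ref{lem:GB} we have $\int_\Gamma\phi_s\kappa\leq C(1+L/R)\leq C$. The integral over $E^c$ vanishes at $s=0$, so by \eqref{eq:Rint} it is at most $CR$ at $s=Rt$. Every point of $Q$ has the form $x_0+atw$ with $x_0\in U$ and $|w|\leq1$. A finite cover of $Q$ now proves ii).

\emph{No colony retreats.} For a fixed test function $\phi\geq0$, \eqref{eq:weak} gives
$$
\frac{\rd}{\rd s}\int_{E_i}\phi(x/R)\,\rd x\geq-C\cR-C\sqrt{LW}.
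$$
Over a time of order $R$ the right side integrates to $O(R^{3/2})=o(R^2)$.

Now let $z\in\Omega_i$ with $r_i(z)<at$. Choose $t_0\leq t$ and a closed disc $B$ about $z$ on which $r_i<at_0<r_j$ for all $j\neq i$. By ii) and \eqref{eq:upper}, we have $|B\setminus R^{-1}E_i(Rt_0)|\to0$. Since no colony retreats, the same holds with $t$ in place of $t_0$. Almost every other point of the plane lies in $\{r_i>at\}$ or in some $\Omega_j\cap\{r_j<at\}$ with $j\neq i$. The colonies are disjoint, so this and \eqref{eq:upper} prove i).

Finally, for any bump $\phi$ and any times $s_1<s_2$,
\begin{equation}\label{eq:Fint}
\int_{s_1}^{s_2}\!\!\int_\Gamma\phi(x/R)\,|F|\leq\int_{E^c(s_1)}\phi(x/R)+\int_{s_1}^{s_2}\Big(\int_\Gamma\phi(x/R)\,\kappa+C\cR\Big).
\end{equation}
This follows by differentiating $\int_{E^c}\phi(x/R)$ and using \eqref{eq:weak}. Take $s_1=Rt$ and $s_2=Rt'$, with $\phi$ supported in $\{r<at\}$. The right side is then at most $CR$, by ii) and lemma \ref{lem:GB}. By proposition \ref{prop:force} i) we have $|a-\Phi(g/\alpha)|\leq|F|+C\eta$. The left side of this inequality is bounded below where $|g/\alpha-d_*|>\veps$, so iii) follows.
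\end{proof}

\section{Coarsening}\label{sec:coarse}

We now follow the same solutions for times of order $R^2$. Recall that Radon measures $(\mu_t)_{t>0}$ on $\R^2$ form an \emph{integral Brakke flow} \cite{Brakke} if the following two conditions hold. For almost every $t$, the measure $\mu_t$ is the weight of an integral $1$-varifold with generalized curvature $\HH\in L^2_{\rm loc}(\mu_t)$. For all $0<t_1<t_2$ and all compactly supported $C^2$ functions $\phi(x,t)\geq0$,
\begin{equation}\label{eq:brakke}
\Big[\int\phi\,\rd\mu_t\Big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\big(\partial_t\phi+\nabla\phi\cdot\HH-\phi|\HH|^2\big)\,\rd\mu_t\,\rd t .
\end{equation}

We use two compactness results. Suppose integral varifolds have locally bounded mass and first variation. By Allard's theorem \cite[6.4]{Allard}, a subsequence converges to an integral varifold. By White's theorem \cite[Theorem 3.3]{White}, if the associated mod $2$ flat chains have no boundary, then they converge along this subsequence to the chain of the limit.

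Let $\mu^R_t$ be arclength measure on the rescaled fronts $R^{-1}\Gamma(R^2t)$.

\begin{theorem}[Coarsening]\label{thm:brakke}
Assume \eqref{eq:window}, and let $R\to\infty$ with $\alpha R^{14}\to0$. The following statements hold along a subsequence.
\begin{enumerate}[\rm i)]
\item There is an integral Brakke flow $(\mu_t)_{t>0}$ with $\mu_t^R\rightharpoonup2\mu_t$ for almost every $t>0$.
\item For every $t>0$ the sets $R^{-1}E_i(R^2t)$ converge in $L^1_{\rm loc}$ to sets $\Omega_i(t)$. These partition the plane up to a null set, and $\sum_i|\nabla\mathbf 1_{\Omega_i(t)}|\leq2\mu_t$.
\item With $\Omega_i(0):=\Omega_i$, the map $t\mapsto\mathbf 1_{\Omega_i(t)}$ is locally $\frac12$-H\"older continuous from $[0,\infty)$ into $L^1_{\rm loc}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $R^2=o(\Lambda)$, theorem \ref{thm:main} and \eqref{eq:Rint} cover every bounded interval of rescaled time.

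\emph{An energy identity.} We work first in the original variables, with a test function $\phi(x)$. Differentiate $\int_\Gamma\phi h=\iint\phi(x)G_\alpha(x-y)$ in time. The terms in which the derivative falls on $\phi$ or on arclength are bounded by $C\alpha\|\phi\|_{C^1}\int_\Gamma(|V|+|\kappa V|)$. By the oddness of $\nabla G$, the remaining term is
$$
\iint\big(\phi(x)+\phi(y)\big)V_x\,\nu_x\cdot\nabla G_\alpha(x-y)=2\int_\Gamma\phi V\,\nu\cdot\nabla h+O\Big(\alpha\|\phi\|_{C^1}\int_\Gamma|V|\Big).
$$
So by proposition \ref{prop:force} ii), the derivative equals $\int_\Gamma\phi(a-F)V+O(\cR\|\phi\|_{C^1})$. Adding the derivatives of $\int_\Gamma\phi$ and $a\int_{E^c}\phi$ gives
$$
\frac{\rd}{\rd t}\Big(\int_\Gamma\phi\,(1+h)+a\int_{E^c}\phi\Big)=\int_\Gamma\big(V\,\nu\cdot\nabla\phi-\phi V^2\big)+O(\cR\|\phi\|_{C^1}).
$$

Now rescale. Let $\vv=RV\nu$ be the velocity of the rescaled fronts and let $\cR_R(t)=\cR(R^2t)$. Let $\sigma^R_t$ be $aR$ times Lebesgue measure on $R^{-1}E^c(R^2t)$, and put $e_t^R=\mu_t^R+\sigma_t^R$. Since $|h|\leq C\alpha$, the energy identity and \eqref{eq:Rint} give
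\begin{equation}\label{eq:B}
\Big[\int\phi\,\rd e^R_t\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\int\partial_t\phi\,\rd e^R_t+\int\big(\nabla\phi\cdot\vv-\phi|\vv|^2\big)\,\rd\mu_t^R\Big)\rd t+o(1)
\end{equation}
for each test function $\phi(x,t)$, uniformly for bounded $t_1,t_2$. Writing $V=-\kappa+a-(a-F)$ and using \eqref{eq:weak} gives, for compactly supported $X$,
\begin{equation}\label{eq:A}
\int X\cdot\vv\,\rd\mu^R_t=-\int\dv_\Gamma X\,\rd\mu_t^R-\int\dv X\,\rd\sigma_t^R+O\big(\cR_R(t)\|X\|_{C^1}\big).
\end{equation}

\emph{Uniform bounds.} Fix $T$ and a disc $B$ centered at the origin. We use Brakke's test function $\phi=(S^2-|x|^2-4t)_+^4$, with $S$ so large that $\phi\geq1$ on $3B\times[0,T]$. It satisfies $\partial_t\phi\leq\dv_\Gamma\nabla\phi$ and $\partial_t\phi\leq\Delta\phi$. So \eqref{eq:B}, together with \eqref{eq:A} for $X=\nabla\phi$, gives
$$
\Big[\int\phi\,\rd e_t^R\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\phi|\vv|^2\,\rd\mu^R_t\,\rd t\leq o(1).
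$$
Choose $t_*$ with $\overline B_S\subset\{r<at_*\}$, and put $t_R=t_*/R$. Theorems \ref{thm:main} iii) and \ref{thm:voronoi} ii) show that $e^R_{t_R}(B_S)\leq C$. Therefore
\begin{equation}\label{eq:mass}
\sup_{t_R\leq t\leq T}e^R_t(3B)+\int_{t_R}^T\!\int_{3B}|\vv|^2\,\rd\mu_t^R\,\rd t\leq C .
\end{equation}

Let $I_R(t)$ be the integral of $|F|$ over $\Gamma(R^2t)\cap2RB$. Apply \eqref{eq:Fint} on $[Rt_*,R^2T]$ with a bump that equals $1$ on $2B$ and is supported in $3B$. By lemma \ref{lem:GB} and \eqref{eq:mass} we get $\int_{t_R}^TI_R\,\rd t\leq C$. Let $\kappa^R$ denote the curvature of the rescaled fronts. Since $|\kappa|\leq|V|+|F|$, it follows that
\begin{equation}\label{eq:Y}
\int_{t_R}^TY_R\,\rd t\leq C,\qquad\text{where}\qquad Y_R(t):=\int_B\big(|\vv|^2+|\kappa^R|\big)\,\rd\mu_t^R .
\end{equation}

\emph{The empty region disappears.} In the original variables, let $\chi$ be the mollification of $\mathbf 1_{E^c(R^2t)}$ at scale $1/R$. Take a field $X$ with $|X|\leq1$ and support in $RB$, and apply \eqref{eq:weak} to its mollification. This yields $a\|\nabla\chi\|_{L^1(RB)}\leq I_R+CR\,\cR_R$. By \eqref{eq:mass},
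$$
\|\chi\|_{L^1(RB)}\leq CR,\qquad\|\chi-\mathbf 1_{E^c}\|^2_{L^2(RB)}\leq R^{-1}\cH^1(\Gamma\cap2RB)\leq C .
$$
The Sobolev inequality $\|\chi\|_{L^2}\leq C\|\nabla\chi\|_{L^1}+CR^{-1}\|\chi\|_{L^1}$ on $RB$ now gives
$$
|RB\setminus E|^{1/2}\leq C(1+I_R+R\,\cR_R).
$$
We also have $|RB\setminus E|^{1/2}\leq CR^{1/2}$ by \eqref{eq:mass}. Multiply the two bounds and integrate, using \eqref{eq:Rint}, to find
\begin{equation}\label{eq:void}
\int_{t_R}^T\sigma_t^R(B)\,\rd t\leq CR^{-1/2}.
\end{equation}

\emph{Passage to the limit.} For $\phi\geq0$ in $C^2_c$ we have $\nabla\phi\cdot\vv-\phi|\vv|^2\leq|\nabla\phi|^2/(4\phi)\leq C$. So for time-independent $\phi$, the function $\int\phi\,\rd e_t^R-Ct$ is non-increasing up to a uniform error $o(1)$, by \eqref{eq:B} and \eqref{eq:mass}. Helly's theorem and a diagonal argument give a subsequence with $e^R_t\rightharpoonup\bar\mu_t$ for every $t>0$. By \eqref{eq:void} and \eqref{eq:Rint} we may also assume that $\sigma^R_t\rightharpoonup0$ and $\cR_R(t)\to0$ for almost every $t$. Finally, $\liminf Y_R(t)<\infty$ for almost every $t$ by \eqref{eq:Y}.

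Fix a time with these properties, and take any further subsequence along which $Y_R(t)$ is bounded. By Allard's theorem the fronts converge in $B$ to an integral varifold, whose weight must be $\bar\mu_t$. They bound the sets $R^{-1}E^c(R^2t)$, whose area in $B$ tends to zero. Their mod $2$ chains therefore tend to zero, and White's theorem shows that $\bar\mu_t$ has even density. By \eqref{eq:A}, the measures $\vv\mu_t^R$ converge to $\HH\bar\mu_t$, where $\HH\in L^2(\bar\mu_t)$ is the generalized curvature. For $\phi\geq0$ supported in $B$, lower semi-continuity gives
$$
\limsup\mathcal B_R(t)\leq\mathcal B(t):=\int\big(\nabla\phi\cdot\HH-\phi|\HH|^2\big)\,\rd\bar\mu_t,
\qquad \mathcal B_R(t):=\int\big(\nabla\phi\cdot\vv-\phi|\vv|^2\big)\,\rd\mu_t^R ,
$$
along that further subsequence.

As $\mathcal B_R\leq C$, it follows that $\limsup(\mathcal B_R-\veps Y_R)\leq\mathcal B$ along the whole subsequence, for every $\veps>0$ and almost every $t$. Fatou's lemma and \eqref{eq:Y} give
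$$
\limsup\int_{t_1}^{t_2}\mathcal B_R\,\rd t\leq\int_{t_1}^{t_2}\mathcal B\,\rd t+C\veps .
$$
Let $\veps\to0$ and pass to the limit in \eqref{eq:B}. This proves \eqref{eq:brakke} for $\bar\mu_t$, and hence i) with $\mu_t=\bar\mu_t/2$.

By \eqref{eq:mass} the sets $R^{-1}E_i(R^2t)$ have bounded perimeter in $B$, and they fill $B$ up to area $C/R$. For $t_R\leq t_1<t_2\leq T$, their symmetric difference in $B$ between the two times is at most
$$
\int_{t_1}^{t_2}\!\!\int_B|\vv|\,\rd\mu^R_t\,\rd t\leq C\sqrt{t_2-t_1}.
$$
At time $t_R\to0$ they converge in $B$ to $\Omega_i$, by theorem \ref{thm:voronoi} i). The Arzel\`a--Ascoli theorem and lower semi-continuity of perimeter now give ii) and iii).
\end{proof}

The measures $\mu_t$ may also record fronts along which a colony has arrested itself. The partition does not see these, so we do not claim equality in ii).

\section{Appendix: Proofs of Technical Lemmas}

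\begin{proof}[Proof of lemma \ref{lem:cont}]
Here $\alpha$ is fixed. Let $k$ bound both distortions. By lemma \ref{lem:basic} iii), $F$ and all its spatial derivatives are bounded on $\R^2\times[t_0,T)$, say with $|F|\leq M$. By \eqref{eq:Lj} the function $e^{-M^2t/2}L_j$ is non-increasing, so each $L_j$ has a limit.

Put $l_j=(k+2/L_j)^{-1}$. Since $q\leq k$, pairs on $\Gamma_j$ satisfy $\ell/|x-y|\leq1+\ell/l_j$. So for $\ell\leq l_j$, the chord of an arc and the chord of either of its halves make an angle of at most $C\sqrt{\ell/l_j}$. Summing over dyadic subdivisions shows that the tangent turns by at most $C\sqrt{\ell/l_j}$ along the arc. Thus in any disc of radius $\veps l_j$ centered on $\Gamma_j$, with $\veps$ small and fixed, the curve is a single graph of small slope with a scale-invariant $C^{1,1/2}$ bound.

Comparison with circles shows that $\Gamma_j(t)$ lies within $\sqrt{2(t-s)}+M(t-s)$ of $\Gamma_j(s)$ for $s<t$. The same graph direction therefore serves on a backward time interval of length comparable to $l_j^2$. The graph solves
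$$
w_t=\frac{w_{zz}}{1+w_z^2}+F\sqrt{1+w_z^2},
$$
and interior Schauder estimates bound all its spatial derivatives at scale $l_j$. If $\lim L_j>0$, it follows that $\Gamma_j$ converges smoothly. The bound $q\leq k$ makes these limits embedded and disjoint.

If $L_j\to0$ then $l_j$ is comparable to $L_j$, and the enclosed area is comparable to $L_j^2$. The derivative of this area is $-2\pi+O(L_j)$, so $L_j^2$ is comparable to $T-t$. The curve then converges to a point, and its parabolic rescalings about that point subconverge smoothly to a curve shortening flow of closed embedded curves. Huisken's monotonicity formula \cite{Huisken90} holds for bounded $F$ with the extra factor $e^{-M^2t/4}$, so this flow is self-similar. By \cite{AL} it is a shrinking circle.

Finally, let $k_0$ be either distortion and suppose $k_0(T)>1$. A chord that realizes it has its open segment disjoint from the surviving curves, and it is transversal at both ends by \eqref{eq:angle}. For $t<T$ near $T$, the corresponding segment $[x(t),y(t)]$ thus meets the surviving curves only at its ends. If it also misses the vanishing curves, it is a chord of the same type and $q\leq k_0(t)$. Otherwise it begins with a chord of the same type that joins distinct curves, and $q\leq|x(t)-y(t)|^{-1}\leq k_0(t)$. Now let $t\uparrow T$.
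\end{proof}

\begin{proof}[Proof of lemma \ref{lem:alg}]
Write $\gamma=\cos\theta=u^2-v^2$. Since $v\leq1-u$ we have $1-\gamma\leq2(1-u)$. Since $2u\geq u+v$,
$$
\gamma-u^3+v^3=(u-v)\big(u(1-u)+v(1-u-v)\big)\geq\tfrac12\gamma(1-u)\geq\tfrac14\gamma(1-\gamma).
$$
Therefore
\begin{align*}
u^3+v^3-\gamma^2&=u^3(1-\gamma)+v^3(1+\gamma)-\gamma(\gamma-u^3+v^3)\\
&\leq u^3(1-\gamma)(1-\gamma^2/4)+v^3(1+\gamma).
\end{align*}
The ratio $2(1-\cos z)/z^2$ is at most $1$, and on $[\pi/3,\pi]$ it is at most $9/\pi^2<15/16$. Apply this with $z=\pi-\theta$ to the last term, and with $z=\theta$ to the first. If $\theta<\pi/3$, use in addition that $1-\gamma^2/4\leq15/16$.
\end{proof}

\end{document}
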